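\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title[The Kaplansky--Watkins problem]{The Kaplansky--Watkins problem for polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kaplansky--Watkins problem asks for the bijective linear maps on $M_n(F)$ that preserve the zeros of a multilinear polynomial $f$ of degree $d\ge 2$. For $n\ge 3$ and $F$ infinite of characteristic not $2$, we show that these maps are standard whenever $f$ is not an identity of $M_{n-1}(F)$, with no restriction on $d$. Without this assumption, and for $F$ algebraically closed of characteristic $0$, the groups formed by such maps are exactly the closed groups that contain the scalar maps and the inner automorphisms. In characteristic $0$ and for $n\ne 2,4$, we also characterize the polynomials that admit a nonstandard unital preserver. Identities aside, their least degree lies between $n^2-2$ and $2n^2$.
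\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let
\[
f=\sum_{\pi\in S_d}\alpha_\pi x_{\pi(1)}\cdots x_{\pi(d)},\qquad \alpha_\pi\in F,
\]
be a multilinear polynomial of degree $d\ge 2$. A linear map $\phi$ from $M_n(F)$ to itself \emph{preserves zeros of $f$} if
\[
f(x_1,\dots,x_d)=0\ \implies\ f\bigl(\phi(x_1),\dots,\phi(x_d)\bigr)=0.
\]
We write $\Gamma(f)$ for the set of all bijective linear maps with this property. In 1976, Watkins~\cite{W} described $\Gamma(f)$ for $f=x_1x_2-x_2x_1$. The problem of doing so for an arbitrary multilinear $f$ is attributed to Kaplansky and Watkins; see~\cite{ABSV,CFL,GK}. Wong~\cite{Wo} treated $f=x_1x_2$, and Guterman and Kuzma~\cite{GK} studied the polynomials whose coefficients have nonzero sum. The closest earlier work is that of Alaminos, Bre\v sar, \v Spenko, and Villena~\cite{ABSV}. They solved the problem over algebraically closed fields of characteristic $0$, assuming that $d<2n$, that $n\ne 2,4$, and that $\phi(1)$ is a scalar matrix.

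In all these cases, the maps in question have the following form.

\begin{definition}
A linear map $\phi\colon M_n(F)\to M_n(F)$ is \emph{standard} if there exist a nonzero $\lambda\in F$, an invertible matrix $a$, and a linear functional $\mu$ such that either $\phi(x)=\lambda axa^{-1}+\mu(x)1$ for all $x$, or $\phi(x)=\lambda ax^ta^{-1}+\mu(x)1$ for all $x$.
\end{definition}

Our aim is to treat the problem without any bound on the degree.

Section~\ref{s2} determines which answers are possible. If $F$ is algebraically closed of characteristic $0$, then $\Gamma(f)$ is a closed group containing the nonzero scalar maps and the inner automorphisms, and every such group occurs (Theorem~\ref{treal}). In particular, a polynomial that is neither central nor an identity may have nonstandard preservers.

Section~\ref{s3} contains the main result, Theorem~\ref{tmain}: if $n\ge 3$ and $f$ is not an identity of $M_{n-1}(F)$, then every map in $\Gamma(f)$ is standard. Here $F$ is any infinite field of characteristic not $2$, and nothing is assumed about $\phi(1)$. We pass to a Lie algebra normalized by $\Gamma(f)$ and show that its elements, after two correction terms are subtracted, satisfy
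\[
\tr\bigl(D(x)x\bigr)=\tr\bigl(D(x)x^2\bigr)=0.
\]
By a theorem from~\cite{ABEGV,B2}, such maps are derivations.

In Section~\ref{s4} we allow every $f$ that is not an identity of $M_n(F)$, but require, as in~\cite{ABSV}, that $\phi(1)$ be a scalar matrix. In characteristic $0$ and for $n\ne 2,4$, we show that a nonstandard preserver of this kind exists if and only if $f$ commutes with the special orthogonal group of the trace form on the traceless matrices (Theorem~\ref{trot}). This forces $d\ge n^2-2$, and there is an example with $d=2n^2$. We do not determine the least possible degree exactly.

\section{Groups of zero preservers}\label{s2}

Throughout, $F$ is an infinite field, $K$ is its algebraic closure, $n\ge 2$, and $A=M_n(K)$. Linear maps on $M_n(F)$ are extended to $A$ without change of notation, and topological terms refer to the Zariski topology. We write $e_{ij}$ for the matrix units and $\ad a$ for the map $x\mapsto[a,x]$. Unless stated otherwise, $f$ is a multilinear polynomial over $F$ of degree $d\ge 2$. By multilinearity, $f$ is an identity of $M_k(F)$ if and only if it is an identity of $M_k(K)$.

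We regard $f$ as a linear map from $A^{\otimes d}$ to $A$. Let $S\subseteq A^{\otimes d}$ be the $K$-linear span of all tensors $x_1\otimes\dots\otimes x_d$ such that $x_i\in M_n(F)$ and $f(x_1,\dots,x_d)=0$. Thus $f(S)=\{0\}$.

\begin{proposition}\label{pS}
A bijective linear map $\phi$ on $M_n(F)$ lies in $\Gamma(f)$ if and only if $\phi^{\otimes d}(S)=S$. In particular, $\Gamma(f)$ is a group. Moreover, $\theta^{\otimes d}(S)=S$ for every inner automorphism $\theta$ of $A$.
\end{proposition}

\begin{proof}
If $\phi\in\Gamma(f)$, then $\phi^{\otimes d}(S)\subseteq S$, and equality follows by comparing dimensions. The converse holds because $f(S)=\{0\}$. Finally, the matrices in $\GL_n(K)$ whose conjugation action leaves $S$ invariant form a closed set. This set contains $\GL_n(F)$, which is dense since $F$ is infinite.
\end{proof}

We now construct polynomials with many preservers. Fix a nonzero alternating $n^2$-linear form $\Delta$ on $M_n(F)$. Formanek~\cite{Fo}, proving a conjecture of Regev, showed that in characteristic $0$ there is a multilinear central polynomial for $M_n(F)$ of degree $2n^2$ which is not an identity and is alternating in each of two disjoint sets of $n^2$ variables. After scaling, we obtain a multilinear polynomial $r$ such that
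\begin{equation}\label{ereg}
r(x_1,\dots,x_{n^2},y_1,\dots,y_{n^2})=\Delta(x_1,\dots,x_{n^2})\,\Delta(y_1,\dots,y_{n^2})\,1
\end{equation}
on $M_n(F)$. We abbreviate this to $r(x,y)=\Delta(x)\Delta(y)1$. The next statement is immediate from~\eqref{ereg}.

\begin{proposition}\label{preg}
If $\chr(F)=0$, then every bijective linear map on $M_n(F)$ preserves zeros of $r$.
\end{proposition}

To obtain smaller groups, we use the well-known device, due to Razmyslov and Zubrilin, of absorbing traces into an alternating polynomial.

\begin{lemma}\label{labs}
Let $\chr(F)=0$ and let $h(z)=h(z_1,\dots,z_m)$ be a multilinear form on $M_n(F)$ which is invariant under simultaneous conjugation. Then the function $h(z)\Delta(x)\Delta(y)1$ is given by a multilinear polynomial.
\end{lemma}

\begin{proof}
By the first fundamental theorem on matrix invariants~\cite{P}, $h$ is a linear combination of products $\tr(w_1)\cdots\tr(w_k)$, where the $w_j$ are words which together contain each $z_i$ exactly once. Let $g$ be a multilinear polynomial which is alternating in $x_1,\dots,x_{n^2}$, and let $w$ be a multilinear word in variables that do not occur in $g$. Left multiplication by a matrix $a$ has trace $n\tr(a)$ on $M_n(F)$. Therefore, suppressing the other variables of $g$, we have
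\[
\tr(w)\,g(x_1,\dots,x_{n^2})=\frac1n\sum_{i=1}^{n^2}g(x_1,\dots,wx_i,\dots,x_{n^2})
\]
on $M_n(F)$. The right-hand side is again a multilinear polynomial which is alternating in the $x_i$. Starting with $g=r$, we can thus absorb the factors $\tr(w_j)$ one at a time.
\end{proof}

\begin{theorem}\label{treal}
Let $F$ be algebraically closed with $\chr(F)=0$. For a subset $H$ of $\GL(A)$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H=\Gamma(f)$ for some multilinear polynomial $f$;
\item[(ii)] $H=\Gamma(f)$ for some multilinear polynomial $f$ which takes every matrix in $A$ as a value;
\item[(iii)] $H$ is a closed subgroup containing the nonzero scalar maps and the inner automorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{pS}. Assume (iii). We first show that $H$ is the stabilizer of the line spanned by some multilinear form.

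By Chevalley's theorem~\cite[Section~11.2]{Hu}, $H$ is the stabilizer of a line in a finite-dimensional rational $\GL(A)$-module $V$. The scalar maps act on this line through a character. Replacing $V$ by the corresponding eigenspace, we may assume that they act on all of $V$ through this character. After tensoring $V$ with a sufficiently high power of the one-dimensional module $F\Delta$, we may therefore embed it in a finite direct sum of copies of $(A^*)^{\otimes m}$ for some $m\ge 1$. Thus $H$ is the stabilizer of the line spanned by a tuple $(h_1,\dots,h_k)$ of $m$-linear forms.

The form $\Delta(x)\Delta(y)$ and the form obtained from it by interchanging $x_1$ and $y_1$ are linearly independent, since only the former vanishes whenever $x_1=x_2$. Taking products of $s$ such forms in disjoint sets of variables, where $2^s\ge k$, we find linearly independent multilinear forms $\delta_1,\dots,\delta_k$ which $\GL(A)$ multiplies by one and the same character. Hence $H$ is the stabilizer of the line spanned by the nonzero multilinear form
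\[
h=h_1\otimes\delta_1+\dots+h_k\otimes\delta_k.
\]

The group of inner automorphisms has no nontrivial characters, so it fixes $h$. By Lemma~\ref{labs}, there is a multilinear polynomial $f$ such that
\[
f(z,x,y,u)=h(z)\Delta(x)\Delta(y)\,u
\]
on $A$, where $u$ is a single new variable. This polynomial takes every value. A bijective linear map $\phi$ preserves its zeros if and only if $h(z)=0$ implies $h(\phi(z))=0$, where $\phi$ is applied to each entry of $z$. Being multilinear, $h$ has no repeated factors. By the Nullstellensatz, the last condition therefore means that $h(z)$ divides $h(\phi(z))$. As the two forms have the same degree, this holds if and only if $\phi\in H$.
\end{proof}

The closed groups containing the inner automorphisms were described by Platonov and \DJ okovi\'c~\cite{PD}. By Theorem~\ref{treal}, none of those that contain the scalar maps can be ruled out for a general polynomial. For explicit examples, take for $h$ in the last step of the proof the form $\tr(z_1z_2)$ or the polarization of the determinant. In the first case $\Gamma(f)$ is the group of similitudes of the trace form, and in the second it contains all maps $x\mapsto axb$ with $a$ and $b$ invertible.

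\section{Standard maps}\label{s3}

We will now see that, for $n\ge 3$, nonstandard preservers occur only for identities of $M_{n-1}(F)$. In this section we assume that $n\ge 3$ and $\chr(F)\ne 2$.

We need two known results. The first is the case of a matrix algebra in~\cite[Theorem~3.1]{ABEGV}; it goes back to Bre\v sar~\cite{B2}.
\begin{enumerate}
\item[(A)] If a linear map $D\colon A\to A$ satisfies $\tr(D(x)x)=\tr(D(x)x^2)=0$ for all $x\in A$, then $D$ is a derivation, and hence $D=\ad a$ for some $a\in A$.
\end{enumerate}
The second is the case of a matrix algebra in Bre\v sar's theorem on commutativity preservers~\cite[Theorem~2]{B1}, combined with the Skolem--Noether theorem.
\begin{enumerate}
\item[(B)] If a bijective linear map $\phi$ on $M_n(F)$ satisfies $[\phi(x^2),\phi(x)]=0$ for all $x\in M_n(F)$, then $\phi$ is standard.
\end{enumerate}
We will also use the following elementary fact.
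\begin{enumerate}
\item[(C)] A subspace of $M_k(K)$ which is invariant under conjugation and contains a nonscalar matrix contains all traceless matrices.
\end{enumerate}
Indeed, such a subspace contains a matrix with a nonzero off-diagonal entry. Being invariant under conjugation by diagonal matrices, it contains the corresponding matrix unit. Hence it contains all nilpotent matrices of rank one, and these span the traceless matrices.

For a linear map $X\colon A\to A$, define $X^{(d)}$ on $A^{\otimes d}$ by
\[
X^{(d)}(x_1\otimes\dots\otimes x_d)=\sum_{i=1}^d x_1\otimes\dots\otimes X(x_i)\otimes\dots\otimes x_d,
\]
and set
\[
\g=\{X : X^{(d)}(S)\subseteq S\}.
\]
This is a Lie algebra containing the identity map. By Proposition~\ref{pS}, it is normalized by $\Gamma(f)$ and by the inner automorphisms of $A$. Differentiating the conjugation action, we see that $\ad a\in\g$ for every $a\in A$.

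\begin{lemma}\label{llocal}
Suppose that $f$ is not an identity of $M_{n-1}(F)$. Then every $X\in\g$ satisfies
\begin{equation}\label{elocal}
(1-p)X(p)(1-p)\in K(1-p)
\end{equation}
for every idempotent $p\in A$ of rank one.
\end{lemma}

\begin{proof}
After a conjugation, we may assume that $p=e_{nn}$. Put $q=1-p$, $B=qAq\cong M_{n-1}(K)$, and $C=B+Kp$. Conjugating $X$ by the inner automorphism induced by $q+tp$, where $0\ne t\in K$, we obtain a Laurent polynomial in $t$ with values in $\g$. Its constant term $X_0$ therefore lies in $\g$. It maps $C$ into $C$, and
\[
qX_0(p)q=qX(p)q.
\]
Denote this element of $B$ by $c$.

Since $pB=Bp=\{0\}$ and $d\ge 2$, we have
\begin{equation}\label{ezero}
p\otimes y_2\otimes\dots\otimes y_d\in S
\end{equation}
for all matrix units $y_2,\dots,y_d$ in $B$, and hence for all $y_2,\dots,y_d\in B$. Apply to this tensor first $X_0^{(d)}$, then $f$, and finally the algebra homomorphism $x\mapsto qxq$ from $C$ to $B$. The homomorphism annihilates every term that still has $p$ as an argument. What remains is
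\[
f(c,y_2,\dots,y_d)=0.
\]
The same argument works with $p$ in any other position.

Thus $c$ belongs to the subspace $J$ of all $b\in B$ such that $f$ vanishes on every tuple in $B^d$ having $b$ as an entry. This subspace is invariant under conjugation in $B$. Suppose that $c\notin Kq$. By (C), $J$ contains all traceless matrices in $B$. Consequently,
\[
f(y_1,\dots,y_d)=\tr(y_1)\cdots\tr(y_d)\,f(e_{11},e_{22},\dots,e_{22})=0
\]
for all $y_1,\dots,y_d\in B$, contrary to our assumption.
\end{proof}

The next lemma does not involve $f$.

\begin{lemma}\label{lglobal}
Suppose that a linear map $X\colon A\to A$ satisfies~\eqref{elocal} for every idempotent $p$ of rank one. Then there exist $a,c\in A$ and a linear functional $\mu$ such that
\[
X(x)=[a,x]+xc+\mu(x)1
\]
for all $x\in A$.
\end{lemma}

\begin{proof}
In this proof, all idempotents are of rank one. Define scalars $m(p)$ and $\nu(p)$ by
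\[
(1-p)X(p)(1-p)=m(p)(1-p),\qquad \nu(p)=\tr\bigl(X(p)p\bigr)-m(p).
\]
If $p_1,\dots,p_n$ are pairwise orthogonal idempotents, then
\begin{equation}\label{eframe}
\tr\bigl(X(p_i)p_j\bigr)=m(p_i)+\delta_{ij}\nu(p_j)
\end{equation}
for all $i$ and $j$. Summing over $i$, we see that the function
\[
s(p)=\tr\bigl(X(1)p\bigr)-\nu(p)
\]
takes the same value at any two orthogonal idempotents.

We claim that $s$ is constant. Let $p$ and $p'$ be idempotents with $\tr(pp')\ne 1$. Write $p=vw$ and $p'=v'w'$, where $v,v'$ are columns and $w,w'$ are rows. The matrix
\[
\begin{pmatrix} wv & wv'\\ w'v & w'v'\end{pmatrix}
\]
has determinant $1-\tr(pp')\ne0$, and so $K^n=Kv\oplus Kv'\oplus(\ker w\cap\ker w')$. As $n\ge 3$, there is an idempotent orthogonal to both $p$ and $p'$, whence $s(p)=s(p')$. Now let $p$ and $p'$ be arbitrary. The idempotents form an irreducible variety, on which $\tr(pp'')\ne 1$ and $\tr(p'p'')\ne 1$ are nonempty open conditions on $p''$. Choosing $p''$ that satisfies both, we get $s(p)=s(p'')=s(p')$, as claimed.

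Put $c=X(1)-s1$, so that $\nu(p)=\tr(pc)$ for every $p$, and define $Y(x)=X(x)-xc$. Then~\eqref{eframe} becomes $\tr(Y(p_i)p_j)=m(p_i)$ for all $i$ and $j$. If $x=\sum_i\lambda_ip_i$, it follows that
\[
\tr\bigl(Y(x)x^k\bigr)=\Bigl(\sum_i\lambda_im(p_i)\Bigr)\tr(x^k)
\]
for $k=1,2$. Hence
\begin{equation}\label{ecross}
\tr\bigl(Y(x)x\bigr)\tr(x^2)=\tr\bigl(Y(x)x^2\bigr)\tr(x)
\end{equation}
for all diagonalizable $x$, and by density for all $x\in A$.

The linear form $\tr(x)$ does not divide $\tr(x^2)$, as one sees by taking $x=e_{12}+e_{21}$. By~\eqref{ecross}, it must divide $\tr(Y(x)x)$. Thus $\tr(Y(x)x)=\mu(x)\tr(x)$ for some linear functional $\mu$, and~\eqref{ecross} then gives $\tr(Y(x)x^2)=\mu(x)\tr(x^2)$. The map $D(x)=Y(x)-\mu(x)1$ therefore satisfies the assumption of (A), and the result follows.
\end{proof}

\begin{proposition}\label{plie}
Suppose that $f$ is not an identity of $M_{n-1}(F)$. Then every $X\in\g$ is of the form
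\[
X(x)=\lambda x+[a,x]+\mu(x)1,
\]
where $\lambda\in K$, $a\in A$, and $\mu$ is a linear functional.
\end{proposition}

\begin{proof}
Let $U$ be the set of all $c\in A$ such that $\g$ contains a map of the form
\[
X_c(x)=xc+\mu_c(x)1.
\]
In view of Lemmas~\ref{llocal} and~\ref{lglobal}, and since $\ad A\subseteq\g$, it is enough to show that $U\subseteq K1$. Suppose this is false. As $U$ is a subspace invariant under conjugation, it contains all traceless matrices by (C). Choose $X_c$ for each of them.

For traceless $a$ and $b$ we have
\[
[X_a,X_b](x)\in x[b,a]+\mu_b(x)a-\mu_a(x)b+K1.
\]
Let $p$ be an idempotent of rank one and let $q=1-p$. Lemma~\ref{llocal}, applied to $[X_a,X_b]$, gives
\[
\mu_b(p)\,qaq-\mu_a(p)\,qbq\in Kq.
\]
As $a$ runs over the traceless matrices, $qaq$ runs over $qAq$, which has dimension at least $4$. Choosing $a$ with $qaq\notin Kq+Kqbq$, we obtain $\mu_b(p)=0$. The idempotents of rank one span $A$, so $\mu_b=0$.

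Hence, for every traceless $b$, the Lie algebra $\g$ contains the right multiplication $R_b$ and the left multiplication $L_b=R_b+\ad b$. Let $i,j<n$, and let $y_2,\dots,y_d$ lie in the upper left corner $B\cong M_{n-1}(K)$. Since $Be_{nj}=e_{in}B=\{0\}$, it follows from~\eqref{ezero} that
\[
e_{ij}\otimes y_2\otimes\dots\otimes y_d
=L_{e_{in}}^{(d)}R_{e_{nj}}^{(d)}(e_{nn}\otimes y_2\otimes\dots\otimes y_d)\in S.
\]
Thus $f$ is an identity of $B$, a contradiction.
\end{proof}

It remains to return from the Lie algebra to the group. Write $\bar A=A/K1$, and let $\s$ be the Lie algebra of operators on $\bar A$ induced by the maps $x\mapsto\lambda x+[a,x]$ with $\lambda\in K$ and $a\in A$.

\begin{lemma}\label{lnorm}
Let $\phi$ be a bijective linear map on $M_n(F)$ with $\phi(1)\in F1$. If the induced map $\bar\phi$ on $\bar A$ normalizes $\s$, then $\phi$ is standard.
\end{lemma}

\begin{proof}
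For $x\in A$, let $\s_x$ be the set of all elements of $\s$ that annihilate $x+K1$. Suppose that $x$ has $n$ distinct eigenvalues, and use a basis in which $x$ is diagonal. Then $K[x]$ is the algebra of all diagonal matrices. If $\lambda x+[a,x]\in K1$, then the diagonal entries show that $\lambda=0$, and the other entries show that $a$ is diagonal. Thus $\s_x$ consists of the operators induced by $\ad a$ with $a\in K[x]$. For such $a$, every commutator $[a,y]$ has zero diagonal, so it is scalar only if it is zero. The common kernel of $\s_x$ in $\bar A$ is therefore $K[x]/K1$.

We have $\bar\phi\,\s_x\bar\phi^{-1}=\s_{\phi(x)}$. If both $x$ and $\phi(x)$ have $n$ distinct eigenvalues, it follows that $\phi(K[x])=K[\phi(x)]$, and in particular that $[\phi(x^2),\phi(x)]=0$. Such $x$ form a dense subset of $A$, so this relation holds for all $x$. Now apply (B).
\end{proof}

\begin{theorem}\label{tmain}
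Let $F$ be an infinite field with $\chr(F)\ne 2$, let $n\ge 3$, and let $f$ be a multilinear polynomial of degree at least $2$ which is not an identity of $M_{n-1}(F)$. Then every bijective linear map on $M_n(F)$ that preserves zeros of $f$ is standard.
\end{theorem}

\begin{proof}
By Proposition~\ref{plie}, every element of $\g$ leaves the line $K1$ invariant, and so $[\g,\g]$ annihilates $1$. On the other hand, $[\g,\g]$ contains $\ad a$ for every traceless $a$. The common kernel of $[\g,\g]$ is therefore $K1$.

Take $\phi\in\Gamma(f)$. Since $\phi$ normalizes $\g$, it leaves this kernel invariant, that is, $\phi(1)\in F1$. By Proposition~\ref{plie} again, the operators on $\bar A$ induced by $\g$ are exactly those in $\s$. Hence $\bar\phi$ normalizes $\s$, and Lemma~\ref{lnorm} completes the proof.
\end{proof}

\begin{corollary}
Let $F$ be as in Theorem~\ref{tmain}, and let $f$ be a multilinear polynomial of degree at least $2$ which is not an identity of $M_2(F)$. Then, for every $n\ge 3$, all bijective linear maps on $M_n(F)$ that preserve zeros of $f$ are standard.
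\end{corollary}

This corollary covers the polynomials considered in~\cite{W,Wo}, and all polynomials whose coefficients have nonzero sum. For the latter, \cite{GK} also deals with maps that are not linear, which we do not. Since $M_{n-1}(F)$ has no nonzero identities of degree less than $2n-2$, Theorem~\ref{tmain} applies to every polynomial with $2\le d\le 2n-3$. Its main point, however, is that the degree is unrestricted. For instance, it applies to the Capelli polynomials with $m$ alternating variables for $2\le m\le(n-1)^2$. By Proposition~\ref{preg} and Theorem~\ref{treal}, $M_{n-1}(F)$ cannot be replaced by $M_n(F)$ in its hypothesis, even if central polynomials are excluded.

\section{Maps preserving scalar matrices}\label{s4}

In this section $\chr(F)=0$. By a \emph{rotation} of $M_n(F)$ we mean a linear map of determinant $1$ which fixes $1$ and preserves the bilinear form $\tr(xy)$. Let $W$ be the space of traceless matrices in $A$, so that $A=K1\oplus W$. The rotations of $A$ form the group $\SO(W)$, which contains the inner automorphisms. We regard the elements of its Lie algebra $\so(W)$ as operators on $A$ that annihilate $1$.

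As in~\cite{ABSV}, we rely on the classification of the groups containing the adjoint group. We need only the following part of it, which comes from Dynkin's work~\cite{D}; see also~\cite{PD}.
\begin{enumerate}
\item[(D)] If $n\ge 3$ and $n\ne 4$, then the only Lie subalgebras of $\mathfrak{sl}(W)$ that contain $\ad W$ are $\ad W$, $\so(W)$, and $\mathfrak{sl}(W)$.
\end{enumerate}
For $n=4$ there is a further subalgebra, isomorphic to $\mathfrak{sl}_6$, and for this reason we exclude that case.

\begin{theorem}\label{trot}
Let $\chr(F)=0$, let $n\ge 3$ with $n\ne 4$, and let $f$ be a multilinear polynomial of degree $d\ge 2$ which is not an identity of $M_n(F)$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] there is a nonstandard $\phi\in\Gamma(f)$ with $\phi(1)\in F1$;
\item[(ii)] $f(\sigma(x_1),\dots,\sigma(x_d))=\sigma(f(x_1,\dots,x_d))$ for every rotation $\sigma$ of $M_n(F)$ and all $x_1,\dots,x_d\in M_n(F)$.
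\end{enumerate}
If these conditions hold, then $d\ge n^2-2$.
\end{theorem}

\begin{proof}
Assume (ii). Then $\Gamma(f)$ contains the rotation which interchanges $e_{12}$ with $e_{21}$, interchanges $e_{13}$ with $e_{31}$, and fixes the other matrix units. It sends the commuting pair $e_{23},e_{13}$ to the noncommuting pair $e_{23},e_{31}$. Standard maps preserve commutativity, so (i) holds.

For the rest of the proof, assume (i). We first show that
\begin{equation}\label{eso}
\so(W)\subseteq\g.
\end{equation}
Identify $\bar A$ with $W$, and let $\h$ be the Lie algebra of operators on $W$ induced by those $X\in\g$ that leave $K1$ invariant. It contains $\s$ and is normalized by $\bar\phi$. Lemma~\ref{lnorm} shows that $\h\ne\s$. Thus $\h\cap\mathfrak{sl}(W)$ properly contains $\ad W$, and so $\h\supseteq\so(W)$ by (D).

Consider the element $Z$ of $\so(W)$ given by
\[
Z(x)=\tr(e_{13}x)e_{12}-\tr(e_{12}x)e_{13}.
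\]
By what we have just shown, $\g$ contains $x\mapsto Z(x)+\mu(x)1$ for some linear functional $\mu$. Conjugation by $\operatorname{diag}(t_1,\dots,t_n)$ acts on $Z$ through the character $t_1^2t_2^{-1}t_3^{-1}$. On the space of maps $x\mapsto\mu(x)1$, and also on $\ad W$, only the characters $t_it_j^{-1}$ occur. Since $\g$ is invariant under this torus, $Z\in\g$, while $Z\notin\ad W$. Applying (D) to $\g\cap\so(W)$, we obtain~\eqref{eso}.

As $\SO(W)$ is connected, \eqref{eso} implies that $S$ is invariant under $\SO(W)$. Consider the completely reducible $\SO(W)$-module
\[
M=A^{\otimes d}/S
\]
and the element $E=\ad e_{11}$ of $\so(W)$. The space $M$ is spanned by the images of those tensors $\xi$ of matrix units for which $f(\xi)\ne 0$. Each such $\xi$ is an eigenvector of $E^{(d)}$. Since $E$ is a derivation, $f(\xi)$ is an eigenvector of $E$ with the same eigenvalue. Hence the eigenvalues of $E$ on $M$ belong to $\{-1,0,1\}$.

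The rank $\ell=\lfloor(n^2-1)/2\rfloor$ of $\so(W)$ is greater than $n-1$. The operator $E$ acts by $1$ and $-1$ on each of the hyperbolic pairs $e_{1j},e_{j1}$, $2\le j\le n$, and vanishes on their orthogonal complement. So, in the usual coordinates on a suitable Cartan subalgebra,
\[
E=(\underbrace{1,\dots,1}_{n-1},0,\dots,0).
\]
The highest weight of an irreducible summand of $M$ is a sequence of integers $\lambda_1\ge\dots\ge\lambda_{\ell-1}\ge|\lambda_\ell|$, and the preceding paragraph gives $\lambda_1+\dots+\lambda_{n-1}\le 1$. As $n-1\ge 2$, this weight is either $0$ or $(1,0,\dots,0)$. Every irreducible summand of $M$ is therefore trivial or isomorphic to $W$.

Now $f$ induces a linear map $M\to A$ which commutes with the inner automorphisms. It sends each trivial summand into $K1$. Since $W$ is a nontrivial irreducible module for the inner automorphisms, Schur's lemma shows that on each summand identified with $W$ this map is a scalar multiple of the inclusion $W\subseteq A$. Hence $f$ commutes with all of $\SO(W)$. In particular, (ii) holds.

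It remains to estimate $d$. Put $N=n^2-1$ and suppose that $d+1<N$. By Theorem~\ref{tmain}, $f$ is an identity of $M_{n-1}(K)$, and hence of the block diagonal subalgebra $C=M_{n-1}(K)\oplus K$ of $A$. The trace form is nondegenerate on $C\cap W$, which has dimension $(n-1)^2$. Choose an orthonormal basis $w_1,\dots,w_N$ of $W$ whose first $(n-1)^2$ members lie in $C$.

The multilinear form
\[
T(x_0,x_1,\dots,x_d)=\tr\bigl(x_0f(x_1,\dots,x_d)\bigr)
\]
is nonzero and invariant under $\SO(W)$. Pick $x_0,\dots,x_d$ in $\{1,w_1,\dots,w_N\}$ with $T(x_0,\dots,x_d)\ne 0$, and let $m_j$ be the number of occurrences of $w_j$ among them. Changing the signs of two of the $w_j$ is a rotation, so all the $m_j$ have the same parity. They cannot all be odd, because $d+1<N$. Thus they are all even, and the number of distinct $w_j$ that occur is at most
\[
\frac{d+1}{2}<\frac{n^2-1}{2}\le(n-1)^2.
\]
Hence some rotation $\sigma$ which permutes the $w_j$ up to sign maps all of $x_0,\dots,x_d$ into $C$. But then
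\[
T(x_0,\dots,x_d)=T\bigl(\sigma(x_0),\dots,\sigma(x_d)\bigr)=0.
\]
This contradiction shows that $d\ge N-1=n^2-2$.
\end{proof}

Combining Theorem~\ref{trot} with Proposition~\ref{preg}, we obtain the following.

\begin{corollary}\label{cdeg}
Let $\chr(F)=0$ and let $n\ge 3$ with $n\ne 4$. Let $d(n)$ be the least $d\ge 2$ for which some multilinear polynomial of degree $d$, not an identity of $M_n(F)$, has a nonstandard bijective linear zero preserver $\phi$ with $\phi(1)\in F1$. Then
\[
n^2-2\le d(n)\le 2n^2.
\]
\end{corollary}

In this notation, the theorem of~\cite{ABSV} quoted in the introduction says that $d(n)\ge 2n$ when $F$ is algebraically closed. Corollary~\ref{cdeg} contains that theorem, and determines $d(n)$ up to a factor which tends to $2$ as $n$ grows.

\end{document}
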